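\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hunit}{\widehat{\mathbf{1}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
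\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title[\'Etale morphisms and finite group schemes]{\'Etale morphisms in the tensor triangular geometry\\ of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local structure of all commutative separable algebras, compact or not, in the stable module category of a finite group scheme. Near each point of the cohomological variety, in the \'etale topology, such an algebra is a smashing localization of a permutation algebra, up to a factor which is not supported at that point. For a connected group scheme we obtain a global classification: the commutative separable algebras in the stable module category are the same as those in the derived category of the cohomological variety.
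\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The goal of this paper is to determine the \'etale topology of modular representation theory. In tensor triangular geometry, an \'etale morphism is extension-of-scalars along a commutative separable algebra, and it is finite \'etale when that algebra is compact \cite{Bal11,San22}. Our model is Neeman's description of these algebras for a scheme~$X$. Call a generalization-closed subset $W$ of a separated \'etale $X$-scheme of finite type an \emph{\'etale germ} over~$X$, and write $\OO_W\in\Dqc(X)$ for the derived pushforward of its structure sheaf.

\begin{Thm}[{Neeman \cite[Theorem~7.10]{Nee18}}]\label{thm:neeman}
For a noetherian scheme $X$, the commutative separable algebras in $\Dqc(X)$ are the algebras $\OO_W$ associated with the \'etale germs $W$ over $X$.
\end{Thm}

Now let $G$ be a finite group scheme over an algebraically closed field $k$ of characteristic $p>0$. Let $\pi=G/G^0$ be its group of components and let $X=\Proj H^\bullet(G,k)$. There are three visible sources of commutative separable algebras in the stable category $\StMod(G)$ of all $G$-modules. A finite $\pi$-set $Z$ gives a permutation algebra $k^Z$. An \'etale $X$-scheme $U$, or more generally an \'etale germ, gives an algebra $\unit_U$ (Construction~\ref{cons:algebraic}). Finally, any smashing localization of a separable algebra is separable. We will prove that locally there is nothing else:

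\begin{Thm}\label{thm:intro-local}
Let $A$ be a commutative separable algebra in $\StMod(G)$. Every point $x\in X$ has an \'etale neighbourhood $(U,u)$ over which
\[
A\otimes\unit_U\simeq L\times A',
\]
where $L$ is a smashing localization of $k^Z\otimes\unit_U$ for a finite $\pi$-set $Z$, and $A'$ is not supported at $u$. The algebra $A$ is compact if and only if, \'etale-locally on $X$, it is a direct factor of a permutation algebra.
\end{Thm}

When $G$ is connected, as it is for restricted Lie algebras and Frobenius kernels, the local pieces can be glued:

\begin{Thm}\label{thm:intro-connected}
If $G$ is connected, then $\OO_W\mapsto\unit_W$ is an equivalence between the categories of commutative separable algebras in $\Dqc(X)$ and in $\StMod(G)$. It identifies the finite \'etale extensions of $\StMod(G)$ with the finite \'etale covers of~$X$.
\end{Thm}

The problem goes back to Balmer \cite{Bal15}, who asked whether every compact commutative separable algebra in the stable module category of a finite group is a permutation algebra; see also \cite[Section~5]{San22}. Balmer and Carlson \cite{BC18} settled the case of cyclic $p$-groups, and Naumann and Pol \cite{NP24} treated groups of $p$-rank one. Mathew \cite{Mat16} computed the finite covers for all finite groups; these are the compact algebras of finite and locally constant degree \cite{NP24}. All of these results concern compact algebras and finite groups. The theorems above require neither restriction, and they make no assumption on degree or support.

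The main tool is a K\"unneth formula for idempotents. After completing at a suitable closed point, every idempotent of a tensor product $B\otimes B'$ of commutative algebras is built from idempotents of $B$ and $B'$. Applied to the separability idempotent, this splits a separable algebra completely. We prove the formula by reduction to the diagonal: the cohomology of $B\otimes B'$ is hard to compute, but that of the external product $B\boxtimes B'$ is a tensor product over $k$.

Section~\ref{sec:idempotents} treats idempotents and completion in an arbitrary rigidly-compactly generated category. In Section~\ref{sec:kunneth} we prove the K\"unneth formula (Proposition~\ref{prop:kunneth}) and describe the completions of separable algebras (Theorem~\ref{thm:complete}). In Section~\ref{sec:etale} we pass from completions to \'etale neighbourhoods and prove the two theorems. Section~\ref{sec:examples} contains examples and an application to endotrivial modules.

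\section{Idempotents and completion}\label{sec:idempotents}

In this section we isolate a property of a completion which forces all separable algebras to split (Proposition~\ref{prop:split}).

\begin{Ter}
Let $\cat T$ be a rigidly-compactly generated, presentably symmetric monoidal stable $\infty$-category. We write $\pi_*Y$ for the graded group of maps $\unit\to Y$, and $\langle c\rangle$ for the thick ideal of compact objects generated by a compact object~$c$. An \emph{algebra} is an $\mathbb E_\infty$-algebra unless it is called associative.

We denote by $\Idem(B)$ the Boolean algebra of idempotents of $\pi_0B$. Each $\eps\in\Idem(B)$ gives a decomposition $B\simeq\eps B\times(1-\eps)B$, and we call $\eps B$ a \emph{factor} of~$B$. The functor $\Idem$ preserves filtered colimits. It also preserves limits, since it is corepresented by $\unit\times\unit$ \cite[Section~2]{Mat16}. A map of algebras $B\to L$ is a (smashing) \emph{localization} if $L\otimes_BL\to L$ is an equivalence.
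\end{Ter}

\begin{Rem}
By a theorem of Ramzi \cite[Theorem~B]{Ram23}, a commutative separable algebra in the homotopy category of $\cat T$ lifts uniquely to an $\mathbb E_\infty$-algebra. Moreover, the space of algebra maps out of it is discrete and can be computed in the homotopy category. Our results therefore apply to separable algebras in the tensor-triangulated sense.
\end{Rem}

\begin{Rem}\label{rem:separable}
An algebra $A$ is separable when its multiplication is the projection of $A\otimes A$ onto a factor $e(A\otimes A)$. We call $e$ the \emph{diagonal idempotent}. We will use the following standard facts; compare \cite{Bal14}.
\begin{enumerate}
\item If $A$ is separable, then algebra maps $s\colon A\to B$ correspond to those $\gamma\in\Idem(A\otimes B)$ for which $B\to\gamma(A\otimes B)$ is an equivalence. Here $\gamma=(1\otimes s)(e)$ is the \emph{graph} of $s$.
\item If $A$ is separable, every $A$-module $M$ is a retract of $A\otimes M$. For an $A$-algebra $B$, the algebra $B\otimes_AB$ is a factor of $B\otimes B$, and $B$ is separable if and only if it is separable over $A$.
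\item A localization $B\to L$ such that $L$ is a dualizable $B$-module is the projection onto a factor.
\end{enumerate}
\end{Rem}

\begin{Def}
For a compact object $c$, let $\Lambda_c$ denote \emph{$c$-completion}, that is, Bousfield localization with respect to $c\otimes-$. For an algebra $B$ put
\[
I_c(B):=\Idem(\Lambda_cB).
\]
\end{Def}

\begin{Rem}\label{rem:completion}
We recall some formal properties of completion; see \cite[Section~2]{MNN17}.
\begin{enumerate}
\item The functor $\Lambda_c$ depends only on $\langle c\rangle$ and commutes with tensoring by compact objects. Objects of the form $c\otimes Y$ are $c$-complete, and $\Lambda_{c\otimes c'}=\Lambda_c\Lambda_{c'}$. If $c\in\langle c'\rangle$, then $c$-complete objects are $c'$-complete.
\item If $c\otimes c'=0$, then $\Lambda_{c\oplus c'}=\Lambda_c\times\Lambda_{c'}$.
\item If $f^*$ is a geometric functor with right adjoint $f_*$, then $f_*\Lambda_{f^*c}=\Lambda_cf_*$. In particular there is a natural map $I_c(B)\to I_{f^*c}(f^*B)$.
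\item If $C$ is a compact algebra, then $\Lambda_CY=\Tot(Y\otimes C^{\otimes\bullet+1})$.
\end{enumerate}
\end{Rem}

\begin{Lem}\label{lem:central}
Suppose $\cat T$ is generated by its unit. For an algebra $B$ and a compact object $c$, every central idempotent of degree zero in the graded ring $\pi_*(B\otimes c\otimes c^\vee)$ is the image of an element of $I_c(B)$.
\end{Lem}

\begin{proof}
This ring is the graded endomorphism ring of the $B$-module $B\otimes c$. A central idempotent gives a decomposition $B\otimes c\simeq M_1\oplus M_2$ with no maps of any degree from $M_1$ to $M_2$. Thus $\pi_*(M_1^\vee\otimes_BM_2)=0$, and so $M_1^\vee\otimes_BM_2=0$. Since $M_1$ is a retract of $M_1\otimes_BM_1\otimes_BM_1^\vee$, we get $M_1\otimes_BM_2=0$. By Remark~\ref{rem:completion}(b) and~(c), $\Lambda_cB\simeq\Lambda_{M_1}B\times\Lambda_{M_2}B$, with the completions on the right taken in $B$-modules. The idempotent $(1,0)$ acts on $B\otimes c$ as the projection onto $M_1$.
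\end{proof}

\begin{Def}
A compact object $c$ has the \emph{K\"unneth property} if, for all algebras $B$ and $B'$, the Boolean algebra $I_c(B\otimes B')$ is generated by the images of $I_c(B)$ and $I_c(B')$.
\end{Def}

\begin{Prop}\label{prop:split}
Suppose that $c$ has the K\"unneth property, and that $c\otimes Y\otimes Y'=0$ always implies $c\otimes Y=0$ or $c\otimes Y'=0$. Then for every separable algebra $A$ we have $\Lambda_cA\simeq(\Lambda_c\unit)^d$ for some integer $d\ge0$.
\end{Prop}

\begin{proof}
By the K\"unneth property there is a partition $1=\eps_1+\dots+\eps_d$ into nonzero orthogonal elements of $I_c(A)$ such that the image of $e$ in $I_c(A\otimes A)$ is a sum of some of the $\eps_i\otimes\eps_j$. Multiplication sends $e$ to $1$, so every $\eps_i\otimes\eps_i$ occurs in this sum. Hence, for $A_i=\eps_i\Lambda_cA$, the multiplication $A_i\otimes A_i\to A_i$ becomes an equivalence after tensoring with $c$. If $J$ is the fibre of $\unit\to A_i$, it follows that $c\otimes J\otimes A_i=0$. Since $A_i$ is complete and nonzero, $c\otimes A_i\ne0$. Therefore $c\otimes J=0$, which means $A_i\simeq\Lambda_c\unit$.
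\end{proof}

\section{A K\"unneth formula for finite group schemes}\label{sec:kunneth}

We now establish the K\"unneth property at sufficiently many closed points.

\begin{Not}
Let $G$ be a finite group scheme over $k$, with group of components $\pi=G(k)$. We write $\cat K(G)=\operatorname{Ind}\mathrm D^{\mathrm b}(\operatorname{mod}G)$. The category $\StMod(G)$ is the finite localization of $\cat K(G)$ away from the regular representation, and we regard it as a full subcategory. For $H\le G$, the right adjoint of restriction sends $\res Y$ to $k[G/H]\otimes Y$, where $k[G/H]$ is the coordinate ring.

Let $H^\bullet(G,k)$ be the cohomology ring if $p=2$ and its even part if $p$ is odd. Put $\VV_G=\Spec H^\bullet(G,k)$ and $X_G=\Proj H^\bullet(G,k)$. For a closed point $P\in X_G$, let $\kappa_P$ be the Koszul object on a set of homogeneous generators of its ideal. We abbreviate $\Lambda_{\kappa_P}$ and $I_{\kappa_P}$ to $\Lambda_P$ and $I_P$. By Remark~\ref{rem:completion}(c), the completion of an object of $\StMod(G)$ may be computed in either category.

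A group scheme is \emph{quasi-elementary} if it is isomorphic to $\mathbb G_{a(s)}\times(\bbZ/p)^r$ with $r,s\ge0$. Its cohomology is a polynomial ring on classes of degree one if $p=2$. If $p$ is odd, it is the tensor product of a polynomial ring on classes of degree two and an exterior algebra. In both cases a \emph{linear form} will mean a linear combination of the polynomial generators.
\end{Not}

\begin{Rem}\label{rem:facts}
We need the following results from support theory.
\begin{enumerate}
\item The ring $H^\bullet(G,k)$ is finitely generated, and $\pi_*c$ is a finite module over it for every compact $c\in\cat K(G)$ \cite{FS97}. Hence for $H\le G$ the map $\VV_H\to\VV_G$ is finite. Its image is the variety of $k[G/H]$.
\item For compact $c,c'\in\cat K(G)$, we have $c\in\langle c'\rangle$ if and only if the variety of $c$ in $\VV_G$ is contained in that of $c'$ \cite{FP07,BIKP18}.
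\item Every $Y\in\StMod(G)$ has a support $\supp Y\subseteq X_G$, which is empty only if $Y=0$, and $\supp(Y\otimes Y')=\supp Y\cap\supp Y'$. For a field extension $K/k$, the support of $Y_K$ is the preimage of $\supp Y$. A closed point $P$ lies in $\supp Y$ if and only if $\kappa_P\otimes Y\neq0$. See \cite[Sections~4--6]{BIKP18}.
\item For every $x\in X_G$ there are an algebraically closed extension $K/k$, a quasi-elementary subgroup scheme $H\le G_K$, and a closed point of $X_H$ which maps to $x$ \cite[Proposition~4.2]{FP05}, \cite[Theorem~3.6]{FP07}.
\end{enumerate}
\end{Rem}

\begin{Lem}\label{lem:infinitesimal}
Let $H\le G$ satisfy $H(k)=G(k)$, and let $c\in\langle k[G/H]\rangle$. Then $I_c(B)\to I_{\res c}(\res B)$ is bijective for every algebra $B$ in $\cat K(G)$.
\end{Lem}

\begin{proof}
Put $C=k[G/H]$. We may assume that $B$ is $c$-complete, hence $C$-complete. By Remark~\ref{rem:completion}(c) and~(d), $I_{\res c}(\res B)=\Idem(B\otimes C)$, and $\Idem(B)$ is the equalizer of
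\[
\Idem(B\otimes C)\rightrightarrows\Idem(B\otimes C\otimes C).
\]
These two maps agree after composing with the multiplication of $C$. The ring $C$ is local with residue field $k$, so the kernel $J$ of $C\otimes C\to C$ is a nilpotent ideal. An element in the kernel of $\pi_0(B\otimes C\otimes C)\to\pi_0(B\otimes C)$ lifts to $\pi_0(B\otimes J)$ and is therefore nilpotent. Thus multiplication is injective on idempotents, and the two maps are equal.
\end{proof}

\begin{Lem}\label{lem:galois}
Let $N$ be a normal subgroup scheme of $G$ whose quotient is a finite group $E$. Let $c\in\langle k^E\rangle$ and let $B$ be a $c$-complete algebra in $\cat K(G)$. If $\Idem(B)\to I_{\res c}(\res_NB)$ is not surjective, then some nonzero factor of $B$ is an algebra over $k^{E/F}$ for a proper subgroup $F<E$.
\end{Lem}

\begin{proof}
For every $F\le E$, the map $B\otimes k^{E/F}\to(B\otimes k^E)^{hF}$ is an equivalence. Indeed, both sides are $k^E$-complete, and the map becomes an equivalence after tensoring with the dualizable object $k^E$. In particular, $\Idem(B)$ consists of the $E$-invariant elements of $\Idem(B\otimes k^E)=I_{\res c}(\res_NB)$.

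If the action is nontrivial, then some finite $E$-stable Boolean subalgebra has an atom $\delta$ whose stabilizer $F$ is proper. The distinct translates of $\delta$ are orthogonal, and their sum is a nonzero element $\eps\in\Idem(B)$. The algebra $\eps B\otimes k^E$ with its $E$-action is coinduced from the algebra $\delta(B\otimes k^E)$ with its $F$-action. Taking homotopy fixed points gives $\eps B\simeq\delta(B\otimes k^{E/F})$.
\end{proof}

\begin{Def}
Let $H=H^0\times E$ be quasi-elementary. A character $\chi\colon E\to\bbZ/p$ gives a linear form $t_\chi$, inflated from the standard polynomial generator of $H^*(\bbZ/p,k)$. We say that a closed point $Q\in X_H$ is \emph{interior} if $t_\chi$ does not vanish at $Q$ for any $\chi\ne0$. Equivalently, $Q$ does not come from $H^0\times F$ for any proper subgroup $F<E$.
\end{Def}

\begin{Prop}\label{prop:kunneth}
If $H$ is quasi-elementary and $Q\in X_H$ is interior, then $\kappa_Q$ has the K\"unneth property in $\StMod(H)$.
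\end{Prop}

\begin{proof}
Let $B$ and $B'$ be algebras in $\StMod(H)$, which we may assume complete at~$Q$. Consider the external product $D=B\boxtimes B'$ in $\cat K(H\times H)$. Its restriction to the diagonal subgroup $\Delta$ is $B\otimes B'$. Since $H$ is unipotent, $\cat K(H)$ and $\cat K(H\times H)$ are generated by their units, and
\[
\pi_*(Y\boxtimes Y')=\pi_*Y\otimes_k\pi_*Y'
\]
for all $Y,Y'\in\cat K(H)$.

Choose a linear form $t$ which does not vanish at $Q$, and put
\[
a=\kappa_Q\otimes\kappa_Q^\vee,\qquad
\theta=t\otimes1-1\otimes t,\qquad
c=(a\boxtimes a)/\theta.
\]
If $\ell\subseteq\VV_H$ is the line defined by $Q$, then the variety of $c$ is the diagonal of $\ell\times\ell$. Thus $\langle c\rangle$ is independent of $t$, we have $c\in\langle k[(H\times H)/\Delta]\rangle$, and $\langle\res_\Delta c\rangle=\langle\kappa_Q\rangle$. We will show that $I_c(D)$ is generated by external products of idempotents, and that $I_c(D)\to I_Q(B\otimes B')$ is surjective.

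\smallskip
\emph{Step 1: detecting idempotents.}
Put $R=\pi_*(B\otimes a)$ and $R'=\pi_*(B'\otimes a)$. These are graded associative algebras over the graded field $k[t^{\pm1}]$, because $a/t$ vanishes in $\StMod(H)$. The associative algebra $M=D\otimes(a\boxtimes a)$ has $\pi_*M=R\otimes_kR'$. This is a free module over $k[t^{\pm1}]\otimes_kk[t^{\pm1}]$, so $\theta$ acts injectively on it. Moreover,
\[
\Lambda_cD\otimes(a\boxtimes a)=\Lambda_cM=\lim_nM/\theta^n.
\]
Hence $\pi_*\Lambda_cM$ is the $\theta$-adic completion of $R\otimes_kR'$. In particular, $\theta$ acts injectively on $\pi_*\Lambda_cM$, and
\[
(\pi_*\Lambda_cM)/\theta=\pi_*(D\otimes c)=R\otimes_{k[t^{\pm1}]}R'.
\]
We obtain a ring homomorphism
\[
\rho\colon\pi_0\Lambda_cD\longrightarrow R\otimes_{k[t^{\pm1}]}R'
\]
with central image. If $\eps\in I_c(D)$ satisfies $\rho(\eps)=0$, then $\pi_*(\eps\Lambda_cD\otimes c)=0$, so the complete algebra $\eps\Lambda_cD$ vanishes. Thus $\rho$ is injective on idempotents.

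\smallskip
\emph{Step 2: external products generate.}
Since $k[t^{\pm1}]$ is a graded field, the graded centre of the target of $\rho$ is $\mathfrak z\otimes_{k[t^{\pm1}]}\mathfrak z'$, where $\mathfrak z$ and $\mathfrak z'$ are the graded centres of $R$ and $R'$. If $p=2$, then $t$ has degree one and the degree zero part of this ring is $\mathfrak z_0\otimes_k\mathfrak z_0'$. If $p$ is odd, then $t$ has degree two and the same holds modulo the ideal generated by the elements of odd degree, which is a nil ideal. In both cases all idempotents of degree zero lie in $\mathfrak z_0\otimes_k\mathfrak z'_0$.

Over an algebraically closed field, a product of connected schemes is connected. Applying this to finitely generated subalgebras, we see that the idempotents of $\mathfrak z_0\otimes_k\mathfrak z_0'$ are generated by those of $\mathfrak z_0$ and $\mathfrak z_0'$. By Lemma~\ref{lem:central}, the latter come from $\Idem(B)$ and $\Idem(B')$. Step~1 now shows that $I_c(D)$ is generated by the elements $\eps\boxtimes\eps'$.

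\smallskip
\emph{Step 3: restriction to the diagonal.}
Let $N$ be the kernel of the homomorphism $H\times H\to E$ which takes the difference of the two $E$-components. Then $\Delta\le N$ and $\Delta(k)=N(k)$. The restriction of $k[(H\times H)/\Delta]$ to $N$ is a sum of copies of $k[N/\Delta]$, so $\res_Nc\in\langle k[N/\Delta]\rangle$. By Lemma~\ref{lem:infinitesimal},
\[
I_{\res c}(\res_ND)\cong I_Q(B\otimes B').
\]
Suppose that $I_c(D)\to I_{\res c}(\res_ND)$ is not surjective. Since $c\in\langle k^E\rangle$, Lemma~\ref{lem:galois} gives a nonzero $\eps\in I_c(D)$ such that $\eps\Lambda_cD$ is an algebra over $k^{E/F}$ with $F\neq E$. Choose a character $\chi\neq0$ vanishing on $F$. As $Q$ is interior and $\Lambda_c$ does not depend on $t$, we may take $t=t_\chi$ in Step~1.

On the preimage of $F$ in $H\times H$, the two projections have the same composite with $\chi$. Hence $\theta$ maps to zero in $\pi_*(k^{E/F})$, and therefore in $\pi_*(\eps\Lambda_cD)$. But $\theta$ acts injectively on $\pi_*\Lambda_cM$. So $\eps$ maps to zero in this ring and $\rho(\eps)=0$, contradicting Step~1.
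\end{proof}

\begin{Rem}
The use of $H\times H$ is related to the action of a central subgroup on cohomology, which underlies the proof of Duflot's depth theorem by Broto and Henn \cite{BH93}.
\end{Rem}

\begin{Thm}\label{thm:complete}
Let $P\in X_G$ be a closed point which comes from a quasi-elementary subgroup scheme of $G$. For every separable algebra $A$ in $\StMod(G)$, the completion $\Lambda_PA$ is a factor of $\Lambda_P(k^Z)$ for some finite $\pi$-set $Z$.
\end{Thm}

\begin{proof}
Choose a quasi-elementary $H=H^0\times E\le G$ and a closed point $Q\in X_H$ over $P$, with $E$ of minimal order. Then $Q$ is interior. Let $G'\le G$ be the preimage of $E\le\pi$, and let $P'\in X_{G'}$ be the image of $Q$.

We have $\kappa_{P'}\in\langle k[G'/H]\rangle$ by Remark~\ref{rem:facts}(a) and~(b). Lemma~\ref{lem:infinitesimal} and Remark~\ref{rem:completion}(b) give, for algebras $B$ in $\StMod(G')$, a natural isomorphism
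\[
I_{P'}(B)\cong\prod_{Q'\mapsto P'}I_{Q'}(\res_HB).
\]
The ring $\pi_0\Lambda_{P'}\unit$ is the completed local ring of $X_{G'}$ at $P'$. Taking $B=\unit$ therefore shows that $Q$ is the only point over $P'$. By Proposition~\ref{prop:kunneth}, $\kappa_{P'}$ has the K\"unneth property in $\StMod(G')$. The other hypothesis of Proposition~\ref{prop:split} holds by Remark~\ref{rem:facts}(c), so
\begin{equation}\label{eq:split}
\Lambda_{P'}(\res_{G'}A)\simeq(\Lambda_{P'}\unit)^d.
\end{equation}

It remains to descend to $G$. We work in the category of $P$-complete objects of $\StMod(G)$, with the completed tensor product. Restriction to $G'$ is extension-of-scalars along $k^{\pi/E}$. By Remark~\ref{rem:completion}(b) and~(c), $\Lambda_P(k^{\pi/E})$ is a product of indecomposable factors indexed by the points of $X_{G'}$ over $P$, and $N_\pi(E)/E$ permutes these factors. Let $C$ be the factor belonging to $P'$, and let $\Gamma=S/E$ be its stabilizer. Then $C$ is dualizable, and $C\otimes-$ is conservative by Remark~\ref{rem:facts}(c). Extension-of-scalars along $C$ is the functor $\Lambda_{P'}\res_{G'}$.

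Call a complete algebra $B$ \emph{split} if $B\otimes C$ is a finite product of copies of $C$. These copies are then indexed by the finite $\Gamma$-set $\Map(B,C)$. Factors of split algebras are split, and completions of separable algebras are split by \eqref{eq:split}. If $F<E$ is proper, then some $t_\chi$ with $\chi\ne0$ vanishes in $\pi_*(k^{E/F})$, so $\Lambda_{P'}(k^{E/F})=0$. Consequently
\[
\Map(\Lambda_P(k^Z),C)=Z^E
\]
for every finite $\pi$-set $Z$. For $Z=\pi/E$, these maps are the automorphisms in $N_\pi(E)/E$ followed by the projection to $C$. Those which factor through $C$ are indexed by $\Gamma$. Thus $C\otimes C\simeq\prod_\Gamma C$.

It follows that for split $B$ the map
\[
B\longrightarrow(B\otimes C)^{h\Gamma}\simeq\Big(\prod_{\Map(B,C)}C\Big)^{h\Gamma}
\]
is an equivalence, as we can check after tensoring with $C$. So a split algebra is determined by its $\Gamma$-set, and $\Gamma$-subsets correspond to factors. Finally, $Z_0=\Map(\Lambda_PA,C)$ is a $\Gamma$-subset of $Z^E$ for $Z=\pi\times_SZ_0$.
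\end{proof}

\section{\'Etale morphisms}\label{sec:etale}

From now on $X=X_G$, and $\unit$ is the unit of $\StMod(G)$. All \'etale $X$-schemes are separated and of finite type.

\begin{Cons}\label{cons:algebraic}
For a homogeneous class $f$ of positive even degree, the algebra $\unit_f=\unit[f^{-1}]$ has $\pi_0\unit_f=\OO(D(f))$. Call an \'etale $X$-scheme $U$ \emph{small} if it is affine and maps into some $D(f)$. \'Etale algebras over an $\mathbb E_\infty$-ring are equivalent to \'etale algebras over its $\pi_0$, and maps out of them are determined on $\pi_0$ \cite[Section~7.5]{HA}. Applying this to the endomorphism ring of $\unit_f$, we obtain a $\unit_f$-algebra $\unit_U$ such that
\[
\pi_*(Y\otimes\unit_U)=\pi_*(Y\otimes\unit_f)\otimes_{\OO(D(f))}\OO(U)
\]
for all $Y$. It is independent of $f$ and functorial in $U$. This is the construction used for algebraic covers in \cite{Mat16}.

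By faithfully flat descent, $U\mapsto Y\otimes\unit_U$ is an \'etale sheaf for every $Y$. For an arbitrary \'etale $X$-scheme $V$, we define $\unit_V$ as the finite limit over the intersections of a finite cover by small open subsets. Then $\unit_X=\unit$, we have $\unit_V\otimes\unit_{V'}=\unit_{V\times_XV'}$, and $\Idem(\unit_V)$ is the set of clopen subsets of $V$. The diagonal of $V\times_XV$ is clopen, so $\unit_V$ is separable. For an \'etale germ $W\subseteq V$ we put
\[
\unit_W:=\colim_{V'\supseteq W}\unit_{V'},
\]
where $V'$ runs over the open neighbourhoods of $W$. This is a localization of $\unit_V$ and is therefore separable. The idempotents of $\unit_W\otimes\unit_{W'}$ are the clopen subsets of $W\times_XW'\subseteq V\times_XV'$.
\end{Cons}

\begin{Rem}
Let $U$ be small and let $Y$ be a $\unit_U$-module. We say that $Y$ is \emph{supported at} $u\in U$ if $Y\otimes_{\unit_U}\Kos(\mathfrak p_u)$ is nonzero after localization at the prime $\mathfrak p_u\subset\OO(U)$. Here $\Kos(\mathfrak p_u)$ is the Koszul object on a set of generators. We write $\supp_UY$ for the set of such points. This is the support of \cite{BIK08}; it is empty only if $Y=0$ \cite[Theorem~5.2]{BIK08}. The notion is Zariski-local, so it makes sense over any \'etale $X$-scheme.
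\end{Rem}

\begin{Not}
For each $x\in X$ fix a field $K$ as in Remark~\ref{rem:facts}(d), and let $P$ be the resulting closed point of $X_K=X_{G_K}$. It defines a geometric point $\Spec K\to X$ over $x$, and Theorem~\ref{thm:complete} applies to $G_K$ and $P$. For an \'etale germ $W\subseteq V$, let $W(x)$ be the finite set of lifts $\Spec K\to V$ with image in $W$.

Let $\hO$ be the completed local ring of $X_K$ at $P$, and put $\hunit=\Lambda_P\unit\in\StMod(G_K)$. If $x\in D(f)$ and $Y\in\StMod(G_K)$, then $\pi_*(Y\otimes\hunit)$ is obtained from $\pi_*(Y[f^{-1}])$ by extending scalars from $\OO(D(f)_K)$ to $\hO$. For compact $Y$ this follows from Remark~\ref{rem:facts}(a), and the general case follows by passing to filtered colimits.

A small $U$ with a point $\tilde u\in U(x)$ determines a homomorphism $\OO(U)\to\hO$, and hence a map $(\unit_U)_K\to\hunit$. For a $\unit_U$-module $Y$ we put $\Phi Y=Y_K\otimes_{(\unit_U)_K}\hunit$. The functor $\Phi=\Phi_{\tilde u}$ is symmetric monoidal, and
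\begin{equation}\label{eq:Phi}
\pi_*\Phi Y=\pi_*Y\otimes_{\OO(U)}\hO.
\end{equation}
To \emph{shrink} $(U,\tilde u)$ will mean to replace it by a finer pointed \'etale neighbourhood and to extend scalars accordingly.
\end{Not}

\begin{Lem}\label{lem:hensel}
Let $(U,\tilde u)$ be as above, and let $u\in U$ be the image of $\tilde u$.
\begin{enumerate}
\item For a $\unit_U$-algebra $B$, every idempotent of $\Phi B$ comes from an idempotent of $B$ after shrinking.
\item An associative $\unit_U$-algebra $B$ with $\Phi B=0$ vanishes after shrinking.
\item A $\unit_U$-module $Y$ is supported at $u$ if and only if $\kappa_P\otimes\Phi Y\ne0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The colimit of the rings $\OO(U)$ under shrinking is the strict henselization $\OO^{\mathrm{sh}}$ of $X$ at $x$. The local homomorphism $\OO^{\mathrm{sh}}\to\hO$ is regular, since $K/k$ is separable and $X_K$ is excellent. In particular it is faithfully flat. This proves~(b), because the vanishing of an algebra is the equation $1=0$ in $\pi_0$.

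By Popescu's theorem \cite[Tag~07GC]{Stacks}, $\hO$ is a filtered colimit of smooth $\OO^{\mathrm{sh}}$-algebras. Being strictly henselian, it is also the colimit of their strict henselizations at the images of its closed point. Each of these has connected geometric fibres over $\OO^{\mathrm{sh}}$, by the local acyclicity of smooth morphisms \cite[XV, Th\'eor\`eme~2.1]{SGA4}. So the same is true of $\hO$. For any commutative $\OO^{\mathrm{sh}}$-algebra $R$, the map $\Spec(R\otimes_{\OO^{\mathrm{sh}}}\hO)\to\Spec R$ is therefore a quotient map with connected fibres, and it induces a bijection on clopen subsets. Together with \eqref{eq:Phi}, this proves~(a).

Both conditions in (c) depend only on a Zariski neighbourhood of $u$, so we may assume that $u$ is the only point of $U$ over $x$. Then $Y$ is supported at $u$ if and only if $x\in\supp Y$. By Remark~\ref{rem:facts}(c), this is equivalent to $\kappa_P\otimes Y_K\ne0$. The scheme $U\times_X\Spec\hO$ is the disjoint union of copies of $\Spec\hO$ indexed by $U(x)$ and a part which misses the closed fibre. Hence
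\[
\kappa_P\otimes Y_K\simeq\bigoplus_{\tilde v\in U(x)}\kappa_P\otimes\Phi_{\tilde v}Y.
\]
The automorphisms of $K$ over the residue field of $x$ permute these summands transitively, so they vanish simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-local}]
By Theorem~\ref{thm:complete}, the algebra $B=\Lambda_P(A_K)$ is a factor of $k^Z\otimes\hunit$ for some finite $\pi$-set $Z$. In particular, $B$ is a dualizable $\hunit$-module.

Put $\widetilde A=A_K\otimes\hunit$. We claim that the completion map $\widetilde A\to B$ is the projection onto a factor. By Remark~\ref{rem:separable}(b), $B\otimes_{\widetilde A}B$ is a factor of $B\otimes_{\hunit}B$, and hence is complete. Its multiplication map to $B$ becomes an equivalence after tensoring with $\kappa_P$, because $\widetilde A\to B$ does. Thus $\widetilde A\to B$ is a localization. Also, $B$ is a retract of $\widetilde A\otimes_{\hunit}B$, so it is dualizable over $\widetilde A$. The claim follows from Remark~\ref{rem:separable}(c). We therefore have $\eps\in\Idem(\widetilde A)$ with
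\begin{equation}\label{eq:factor}
\eps\widetilde A\simeq B\qquad\text{and}\qquad\kappa_P\otimes(1-\eps)\widetilde A=0.
\end{equation}

Let $\gamma\in\Idem(k^Z\otimes B)$ be the graph of the map $k^Z\to B$. By Lemma~\ref{lem:hensel}(a), both $\eps$ and $\gamma$ are defined over some $(U,\tilde u)$. Put
\[
L=\eps(A\otimes\unit_U)\qquad\text{and}\qquad A'=(1-\eps)(A\otimes\unit_U).
\]
The map $L\to\gamma(k^Z\otimes L)$ of dualizable $L$-modules is sent by $\Phi$ to an equivalence. Applying Lemma~\ref{lem:hensel}(b) to the endomorphism algebra of its cone, we may assume that it is itself an equivalence. Then $\gamma$ is the graph of a map $k^Z\to L$, which makes $L$ a separable algebra over $k^Z\otimes\unit_U$. The factor of $L\otimes_{k^Z\otimes\unit_U}L$ complementary to the diagonal is killed by $\Phi$, so it vanishes after shrinking. Thus $L$ is a localization of $k^Z\otimes\unit_U$. By \eqref{eq:factor} and Lemma~\ref{lem:hensel}(c), $A'$ is not supported at $u$.

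If $A$ is compact, then $\widetilde A$ is complete, so $\Phi A'=0$ and we may assume $A'=0$. Moreover, $L$ is dualizable over $\unit_U$, hence over $k^Z\otimes\unit_U$ by Remark~\ref{rem:separable}(b). So it is a factor of $k^Z\otimes\unit_U$. Conversely, an algebra which is locally such a factor is locally dualizable. It is then dualizable, because module categories satisfy descent along Zariski covers and along faithfully flat \'etale maps \cite[Section~3]{Mat16}.
\end{proof}

\begin{Rem}\label{rem:points}
For the rest of this section assume that $G$ is connected. For a separable algebra $A$ and $x\in X$, define the set of \emph{points of $A$ over $x$} by
\[
A(x)=\Map(A_K,\hunit).
\]
By Theorem~\ref{thm:complete} this set is finite, and $\Lambda_P(A_K)\simeq\hunit^{A(x)}$. We have $(A\otimes B)(x)=A(x)\times B(x)$ and $\unit_W(x)=W(x)$. By Remark~\ref{rem:facts}(c), a map of separable algebras is an equivalence if and only if it is bijective on points over every~$x$. In particular, an idempotent $\eps$ of $A$ is determined by the subsets $(\eps A)(x)\subseteq A(x)$, so identities between idempotents can be checked on points.
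\end{Rem}

\begin{Lem}\label{lem:support}
Let $G$ be connected and let $V$ be an \'etale $X$-scheme.
\begin{enumerate}
\item The support of a separable $\unit_V$-algebra is closed under generalization in $V$.
\item Every localization $L$ of $\unit_V$ is equivalent to $\unit_W$, where $W=\supp_VL$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $B$ be a separable $\unit_V$-algebra supported at $u$. We restrict to a small open neighbourhood $U$ of $u$ and choose $\tilde u$ over $u$. By \eqref{eq:factor}, $B_K\otimes\hunit$ is a product of copies of $\hunit$ and an algebra killed by $\kappa_P$. Its factor $\Phi B$ is not killed by $\kappa_P$, by Lemma~\ref{lem:hensel}(c). Hence $\hunit$ is a factor of $\Phi B$.

Let $v$ be a generalization of $u$. The $\OO_{U,u}$-module $M=(\pi_*\Kos(\mathfrak p_v))_{\mathfrak p_v}$ is nonzero by Nakayama's lemma, so $M\otimes_{\OO(U)}\hO\ne0$ by faithful flatness. By \eqref{eq:Phi}, this module is a summand of
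\[
\pi_*(B\otimes_{\unit_U}\Kos(\mathfrak p_v))_{\mathfrak p_v}\otimes_{\OO(U)}\hO.
\]
Thus $B$ is supported at $v$, which proves (a).

If $B=L$ is a localization, then $\Phi L$ is a localization of $\hunit$ which has $\hunit$ as a factor. So $\Phi L\simeq\hunit$. By \eqref{eq:Phi}, applied after tensoring with compact objects, and faithful flatness, $\unit_V\to L$ becomes an equivalence after localizing at any $u\in W$. The same is true of $\unit_V\to\unit_W$. None of $L$, $\unit_W$ and $L\otimes_{\unit_V}\unit_W$ is supported outside~$W$. The cones of the maps $L\to L\otimes_{\unit_V}\unit_W\leftarrow\unit_W$ therefore have empty support, so both maps are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-connected}]
We first show that every separable algebra $A$ is of the form~$\unit_W$.

\smallskip
\emph{Step 1: an atlas.}
For $x\in X$, take a decomposition $A\otimes\unit_U\simeq L\times A'$ as in Theorem~\ref{thm:intro-local}. Since $\pi$ is trivial, $L$ is a finite product of localizations $L_z$ of $\unit_U$. By Lemma~\ref{lem:support}(a), $A'$ is not supported anywhere on the closure of $u$. The image of this closure in $X$ is a constructible set containing $x$. For $y$ in this set, every point of $A(y)$ lifts to a point of some $L_z$, by Lemma~\ref{lem:hensel}(c).

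The constructible topology is quasi-compact, so finitely many such sets cover~$X$. Take the disjoint union of the corresponding schemes $U$, with one copy for each factor $L_z$, and call it $U$ again. By Lemma~\ref{lem:support}(b), we obtain an \'etale germ $T\subseteq U$ and an idempotent $\eps\in\Idem(A\otimes\unit_U)$ such that
\[
\eps(A\otimes\unit_U)\simeq\unit_T.
\]
The resulting map $A\to\unit_T$ induces surjections $s\colon T(x)\to A(x)$ for all $x$. The points of $\eps$ are the pairs $(s(w),w)$ with $w\in T(x)$. None of this changes when $U$ is replaced by an open neighbourhood of $T$.

\smallskip
\emph{Step 2: the quotient.}
Let $r\in\Idem(\unit_T\otimes\unit_T)$ be the image of the diagonal idempotent of $A$. Its points are the pairs $(w,w')$ with $s(w)=s(w')$. By Remark~\ref{rem:points}, $r$ satisfies the identities expressing reflexivity, symmetry and transitivity. It also satisfies
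\[
\eps_1r=\eps_2r\quad\text{in }\Idem(A\otimes\unit_T\otimes\unit_T),
\]
where $\eps_1$ and $\eps_2$ are the two images of $\eps$. The functor $\Idem$ preserves filtered colimits. After replacing $U$ by an open neighbourhood of $T$, we may therefore assume that $r$ is defined over $U\times_XU$ and that all these identities hold with $U$ in place of $T$.

Now $r$ is a clopen equivalence relation $\mathcal R\subseteq U\times_XU$. The quotient $V=U/\mathcal R$ is an algebraic space which is separated, \'etale and of finite type over $X$, and hence is a scheme \cite[Tag~03XX]{Stacks}. The identity $\eps_1r=\eps_2r$ says that $\eps$ descends to an idempotent $\gamma\in\Idem(A\otimes\unit_V)$.

The points of $B=\gamma(A\otimes\unit_V)$ are the pairs $(s(w),[w])$ with $w\in T(x)$. For $w,w'\in T(x)$ we have $s(w)=s(w')$ if and only if $[w]=[w']$. Hence $B(x)\to A(x)$ is bijective and $B(x)\to V(x)$ is injective. By Remark~\ref{rem:points}, the maps $A\to B$ and $B\otimes_{\unit_V}B\to B$ are equivalences. So $A$ is a localization of $\unit_V$, and Lemma~\ref{lem:support}(b) gives $A\simeq\unit_W$.

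\smallskip
\emph{Step 3: morphisms and compactness.}
By Remarks~\ref{rem:separable}(a) and~\ref{rem:points}, the maps $\unit_W\to\unit_{W'}$ correspond to the clopen subsets of $W\times_XW'$ which project bijectively onto $W'$ on geometric points. Composition is composition of the induced maps on geometric points. The maps $\OO_W\to\OO_{W'}$ have the same description, since equivalences in $\Dqc(X)$ are detected on geometric fibres. With Theorem~\ref{thm:neeman}, this gives the equivalence of categories.

The equivalence preserves finite products and tensor products of algebras, these being the categorical products and coproducts, and it sends $\OO_U$ to $\unit_U$. By Theorem~\ref{thm:intro-local}, a separable algebra in $\StMod(G)$ is compact if and only if it is \'etale-locally a finite product of copies of the unit. In $\Dqc(X)$ the same condition characterizes the finite \'etale $\OO_X$-algebras.
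\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:intro-connected} turns questions about separable algebras into questions about the \'etale site of $X$. Recall that this site is unchanged by universal homeomorphisms.

\begin{Exa}
For $G=\alpha_p^{\,r}$ or $G=\mathbb G_{a(r)}$ with $r\geq1$, the reduced scheme of $X$ is $\mathbb P^{r-1}$. The separable algebras in $\StMod(G)$ correspond to the \'etale germs over $\mathbb P^{r-1}$, and the only compact ones are the algebras $\unit^d$. The finite group $(\bbZ/p)^r$ has the same group algebra, and hence the same stable category with a different tensor product. For $r\ge2$ it has permutation algebras supported at a single closed point. By Lemma~\ref{lem:support}(a), the two connected group schemes have no separable algebra with such a support.
\end{Exa}

\begin{Exa}
Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra and let $G$ be the corresponding group scheme of height one. By \cite{SFB97}, $X$ is universally homeomorphic to the projectivization of the restricted nullcone
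\[
\mathcal N_p(\mathfrak g)=\{y\in\mathfrak g\mid y^{[p]}=0\}.
\]
So the \'etale extensions of the stable category of restricted $\mathfrak g$-modules correspond to the \'etale germs over $\mathbb P(\mathcal N_p(\mathfrak g))$. Suppose that $\mathfrak g$ has a nonzero central element $z$ with $z^{[p]}=0$, as it does when $\mathfrak g$ is nonzero and $p$-nilpotent. Then $\mathbb P(\mathcal N_p(\mathfrak g))$ is a projective cone with vertex $[z]$. It is therefore simply connected, and all finite \'etale extensions are trivial.
\end{Exa}

\begin{Exa}
Let $G$ be the first Frobenius kernel of a simple, simply connected algebraic group, with $p$ greater than the Coxeter number. Then $H^\bullet(G,k)$ is the coordinate ring of the nilpotent cone $\mathcal N$ \cite{AJ84}. The Springer resolution gives a proper birational map from a projective bundle over the flag variety to the normal variety $X=\mathbb P(\mathcal N)$. Hence $X$ is simply connected, and again all finite \'etale extensions are trivial.

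There are nevertheless interesting noncompact separable algebras. For $\mathrm{SL}_3$, the stabilizer of a regular nilpotent line has component group $\mu_3$. The open orbit in $X$ thus has a connected \'etale cover of degree three. It gives a Galois extension of a finite localization of $\StMod(G)$ which does not come from a finite \'etale extension of $\StMod(G)$ itself.
\end{Exa}

The classification also restricts the group of endotrivial modules, that is, the Picard group of $\StMod(G)$. The following applies to each of the simply connected cases above.

\begin{Cor}
Let $G$ be connected and suppose that $X$ is nonempty and simply connected. Then at most two elements of the group of endotrivial modules have finite order prime to $p$.
\end{Cor}

\begin{proof}
For an invertible object $M$, the symmetry of $M\otimes M$ is multiplication by $\pm1$, and this sign is multiplicative in $M$. It suffices to show that $M\simeq\unit$ if the sign is $+1$ and the order $n$ of $M$ is prime to $p$. In that case $A=\bigoplus_{i\in\bbZ/n}M^{\otimes i}$ is a compact commutative algebra in the homotopy category. Its trace form pairs $M^{\otimes i}$ with $M^{\otimes(n-i)}$ by $n$ times an isomorphism, and is zero on the other pairs of summands. A rigid commutative algebra with nondegenerate trace form is separable \cite[Section~2]{San22}. By Theorem~\ref{thm:intro-connected}, $A\simeq\unit^d$ for some $d$. Hence $M$ is a summand of $\unit^d$, and $M\simeq\unit$ by the Krull--Schmidt theorem.
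\end{proof}

\begin{Exa}
Suppose that the order of $\pi$ is prime to $p$. Then $\unit$ is a summand of $k^\pi$, so $\StMod(G)\simeq\StMod(G^0)^{h\pi}$. Construction~\ref{cons:algebraic} is natural with respect to automorphisms of $G^0$. Thus the separable algebras in $\StMod(G)$ are the $\pi$-equivariant separable algebras in $\Dqc(X_{G^0})$. The compact ones correspond to the finite \'etale covers of the quotient stack $[X_{G^0}/\pi]$.
\end{Exa}

\begin{Rem}
For connected $G$, Theorem~\ref{thm:intro-connected} identifies the Galois group of $\StMod(G)$, in the sense of \cite{Mat16}, with $\pi_1^{\text{\'et}}(X)$. We do not know a connected group scheme for which this group is nontrivial. Balmer's question for these group schemes is thus equivalent to a geometric one: is the projective cohomological variety always simply connected?
\end{Rem}

\end{document}
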